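# The global quantum duality principle: a short proof, corrections, and counterexamples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R$ be an integral domain and $\hbar\ne0$ an element such that $k=R/\hbar R$ is a field. Gavarini's global quantum duality principle asserts that Drinfeld's constructions $H\mapsto H^\vee$ and $H\mapsto H'$ are endofunctors of the category of torsion-free Hopf $R$-algebras. In characteristic zero they are said to give inverse equivalences between quantized function algebras and quantized enveloping algebras. We show that this is false as stated. For example, there is a quantization $U$ of the one-dimensional Lie algebra, free over $R=k[[\hbar]]$, with $U'=R\cdot1$. We give a short proof, without completions, of every clause of the principle that is true, in its original generality, and of corrected forms of the others.

## Introduction

Commutative Hopf algebras over a field describe algebraic groups, and connected cocommutative ones describe Lie algebras. A quantum group is a Hopf algebra depending on a parameter $\hbar$ which falls into one of these classes at $\hbar=0$. It is accordingly called a quantized function algebra (QFA) or a quantized restricted universal enveloping algebra (QrUEA). Drinfeld [Dr, §7] gave two constructions, $H^\vee$ and $H'$, leading from each class to the other. For complete algebras over $k[[\hbar]]$ in characteristic zero they are mutually inverse [Ga1].

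The *global* principle is Theorem 2.2 of [Ga2], published with the same definitions as Theorem 2.2 of [Ga3]. It drops completeness and concerns all torsion-free Hopf algebras $H$ over a domain $R$. Its assertions are as follows, with $\operatorname{Char}k=0$ in (b)–(e).

- **(a)** Both constructions are functors and preserve flatness; $H^\vee$ is a QrUEA and $H'$ is a QFA. One has $(H')^\vee\subseteq H\subseteq(H^\vee)'$, hence $H^\vee=((H^\vee)')^\vee$ and $H'=((H')^\vee)'$.
- **(b)** $H=(H^\vee)'$ exactly for QFAs, and $H=(H')^\vee$ exactly for QrUEAs.
- **(c)** On quantum groups, the functors replace the underlying Poisson group or Lie bialgebra by its dual.
- **(d)** They take dual pairs of quantum groups to dual pairs.
- **(e)** A Hopf algebra over the fraction field has a QFA form if and only if it has a QrUEA form.

We address two questions.

**(1)** *Which of these assertions are true?*

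**(2)** *How little is needed to prove them?*

The answer to (1) is that **the theorem is false as stated, so it cannot be proved at full strength.** Five clauses fail:

| Clause | Counterexample |
|---|---|
| (a): $H'$ is always a Hopf subalgebra | §7 |
| (a): $H'$ is flat if $H$ is | §8 |
| (b): $U=(U')^\vee$ for every QrUEA $U$ | §5, §6.2 |
| (c): $U'$ quantizes a dual group for every QrUEA $U$ | §5 |
| (d) | §5, §6.1 |

We have not found these failures recorded in the literature. Theorem 2.2 below contains all the remaining clauses with no added hypothesis, together with replacements for these five. In particular, QFAs are equivalent to an explicitly characterized class of QrUEAs, which includes the Drinfeld–Jimbo algebras.

As to (2), the arguments of [Ga2] and [Ga3] go through completions, and those of [Ga2] also use topological bases, continuous duals and the formal principle. We replace all this with two observations.

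1. The leading terms of the iterated coproducts embed $H'/\hbar H'$ in a shuffle algebra. This gives the properties of $H'$, including its coproduct when it has one.
2. In characteristic zero, products of functions vanishing at the identity of a group satisfy only the obvious relations. These relations lift to any quantization, and this determines $F^\vee/\hbar F^\vee$.

Several ingredients are not ours. Lemma 3.1 is due to Kassel and Turaev [KT]. The formal arguments of Propositions 3.2 and 3.6, the slicing argument in Proposition 3.5, the bracket computations in Theorem 4.3 and the first part of Theorem 4.6 follow [Ga2]. Shuffle algebras were related to $H'$, in a different way, by Enriquez [En]. Tsymbaliuk and Weekes [FT, Appendix A] describe $H'$ under hypotheses on lifts of a basis of the Lie algebra, close to our notion of integrability, and verify them for Yangians. Successive approximation as in Proposition 4.7 is standard in the subject; see for instance [EGH]. The group schemes in §§5–7 are Néron blow-ups of familiar kinds [WW], [DHS]. No result of [Ga1–3] is assumed.

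Terminology is fixed in §1 and the theorem is stated in §2. It is proved in §3, which is valid in any characteristic, and §4. The counterexamples occupy §§5–8.

## §1 Notation and terminology

**1.1 The classical setting.** Over a field $k$, a *function algebra* (FA) is a commutative Hopf algebra with no non-trivial idempotents. If $\operatorname{Char}k=p>0$, one also requires $x^p=0$ for all $x$ in its augmentation ideal $\mathfrak m$. We write it $F[G]$ and put $\mathfrak g^\times=\mathfrak m/\mathfrak m^2$. An *rUEA* is a connected cocommutative Hopf algebra generated by its primitive elements. No finiteness is assumed.

If $G$ is a Poisson group, then $\mathfrak g^\times$ is a Lie bialgebra. Its bracket is induced by the Poisson bracket and its cobracket by $\Delta-\Delta^{\rm op}$. We write $G^\star$ for a connected Poisson group whose cotangent Lie bialgebra is a given $\mathfrak g$.

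We use three classical results. In (C1) and (C3), $\operatorname{Char}k=0$.

**(C1)** A commutative Hopf algebra is the directed union of its finitely generated Hopf subalgebras. These are smooth (Cartier), and they are domains if they have no non-trivial idempotents. An inclusion between two of them is injective on $\mathfrak m/\mathfrak m^2$; that is, quotient maps of algebraic groups are onto on Lie algebras. See [Wa, Chs. 3, 6, 11, 12, 14].

**(C2)** If an ideal $\mathfrak a$ of a Noetherian local ring $A$ is generated by a regular sequence, then $\operatorname{Sym}^n_A(\mathfrak a)\to\mathfrak a^n$ is bijective for all $n$. See [Mi] or [HS, §5.5].

**(C3)** The rUEAs are the algebras $U(\mathfrak g)$, and $\mathfrak g$ is the space of primitive elements. Symmetrization $S(\mathfrak g)\to U(\mathfrak g)$ is a coalgebra isomorphism. A coalgebra map out of $U(\mathfrak g)$ is injective if it is injective on $\mathfrak g$. See [Mo, §§5.3–5.6].

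**1.2 The quantum setting.** Let $R$ be a domain with fraction field $K$, and let $\hbar\neq0$ be such that $k=R/\hbar R$ is a field. For an $R$-module $M$ put
$$M_0=M/\hbar M,\qquad M_\infty=\bigcap_n\hbar^nM,\qquad M_K=K\otimes M .$$
A bar denotes reduction modulo $\hbar$. Let $\mathcal{HA}$ be the category of torsion-free Hopf $R$-algebras. For $H\in\mathcal{HA}$ put $J=J_H=\ker\epsilon$ and $I=J+\hbar H$; we set $J^0=H$.

A *Hopf subalgebra* of $H$ is a subalgebra $A$, stable under the antipode $S$, such that all the maps $A^{\otimes n}\to H^{\otimes n}$ are injective and $\Delta(A)\subseteq A\otimes A$. An *$R$-form* of a Hopf $K$-algebra is a Hopf $R$-subalgebra which spans it.

**Definition 1.3** ([Ga2, 1.4 and 1.6]).

(a) $U\in\mathcal{HA}$ is a *QrUEA* if $U_0$ is an rUEA.

(b) $F\in\mathcal{HA}$ is a *QFA* if $F_0$ is an FA and $\bigcap_nI^n=F_\infty$.

(c) Given a Hopf pairing $F\times U\to R$ and a submodule $A\subseteq F_K$, put $A^\bullet=\{u\in U_K:\langle A,u\rangle\subseteq R\}$, and symmetrically for submodules of $U_K$. We call $F$ and $U$ *dual to each other* if the pairing is non-degenerate, $F=U^\bullet$ and $U=F^\bullet$.

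The Poisson bracket of $F_0$ is induced by $\hbar^{-1}[\ ,\ ]$. The Poisson cobracket of $U_0$ is induced by $\hbar^{-1}(\Delta-\Delta^{\rm op})$.

Call a module *$\hbar$-regular* if $\hbar$ acts injectively on it.

**Lemma 1.4.** *Let $M$ be $\hbar$-regular.*

*(a) If $N$ is $\hbar$-regular, so is $M\otimes N$.*

*(b) If $M\subseteq N\subseteq M[\hbar^{-1}]$ and $M\cap\hbar N=\hbar M$, then $M=N$.*

*(c) If $M[\hbar^{-1}]$ is flat, so is $M$.*

*Proof.* We have $\operatorname{Tor}_i(M,k)=0$ for $i\ge1$. A module $T$ killed by $\hbar$ is a direct sum of copies of $k$, so $\operatorname{Tor}_i(M,T)=0$ as well. Tensoring $0\to N\to N\to N_0\to0$ with $M$ now gives (a).

For (b), let $x\in N$ and $\hbar^mx\in M$ with $m>0$. Then $\hbar^mx\in\hbar M$, so $m$ can be lowered.

For (c), let $N$ be any module and factor multiplication by $\hbar$ as $N\twoheadrightarrow\hbar N\hookrightarrow N$. The kernel of the first map and the cokernel of the second are killed by $\hbar$. So $\hbar$ acts injectively on $\operatorname{Tor}_1(M,N)$. This module vanishes after inverting $\hbar$, hence is zero. ∎

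By (a), if $A\subseteq H[\hbar^{-1}]$ is a submodule with $A[\hbar^{-1}]=H[\hbar^{-1}]$, then $A^{\otimes n}$ embeds in $H[\hbar^{-1}]^{\otimes n}$.

## §2 The global quantum duality principle

**2.1 Drinfeld's functors.** Let $\Delta^n:H\to H^{\otimes n}$ be the iterated coproduct. Put $\delta_0=\epsilon$ and $\delta_n=(\mathrm{id}-\epsilon)^{\otimes n}\Delta^n$, so that $\delta_n(H)\subseteq J^{\otimes n}$ for $n\geq 1$. Coassociativity gives
$$(\delta_r\otimes\delta_s)\Delta=\delta_{r+s}\qquad(r,s\ge0).\tag{2.1}$$
Drinfeld's constructions are
$$H^\vee=\sum_{n\ge0}\hbar^{-n}J^n\subseteq H[\hbar^{-1}],\qquad H'=\{x\in H:\ \delta_n(x)\in\hbar^nH^{\otimes n}\text{ for all }n\}.$$
Thus $H^\vee$ is the subalgebra generated by $\hbar^{-1}J$. Since $x=\epsilon(x)+\delta_1(x)$, we have $H'=R\cdot1\oplus\hbar L(H)$, where
$$L(H)=\{u\in J:\ \delta_n(u)\in\hbar^{n-1}H^{\otimes n}\text{ for all }n\ge1\}.$$
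So $(H')^\vee$ is the subalgebra of $H$ generated by $L(H)$.

Let $F$ be a QFA with $F_0=F[G]$, and let $F^\vee\subseteq H$ be an inclusion in $\mathcal{HA}$. Since $\hbar^{-1}(J_F^2+\hbar J_F)\subseteq\hbar F^\vee$, the rule $f\mapsto\hbar^{-1}f \bmod\hbar H$ on $J_F$ induces a linear map
$$\theta:\mathfrak g^\times\longrightarrow H_0 .$$

**Theorem 2.2** (the principle, corrected). *Let $H\in\mathcal{HA}$. In (b), (c), (d) assume $\operatorname{Char}k=0$.*

***(a)*** *$H\mapsto H^\vee$ is a functor from $\mathcal{HA}$ to QrUEAs, and it preserves flatness.*

*$H'$ is a subalgebra, functorial in $H$. It is a Hopf subalgebra of $H$ if and only if $H'[\hbar^{-1}]$ is a Hopf subalgebra of $H[\hbar^{-1}]$, and then it is a QFA. This happens in each of the following cases, and in both $H'$ is flat if $H$ is:*

- *(α) $H'[\hbar^{-1}]=H[\hbar^{-1}]$;*
- *(β) $R$ is Dedekind and the linear forms $H\to R$ separate points (for example, $H$ is free).*

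*One always has $(H')^\vee\subseteq H\subseteq(H^\vee)'$ and $H^\vee=((H^\vee)')^\vee$. If $H'$ is a Hopf subalgebra, then $H'=((H')^\vee)'$.*

***(b)*** *$H=(H^\vee)'$ if and only if $H$ is a QFA. Moreover, the following are equivalent:*

- *(i) $H=(H')^\vee$, that is, $L(H)$ generates $H$;*
- *(ii) $H=F^\vee$ for some QFA $F$;*
- *(iii) $H$ is a QrUEA, (α) holds, and the map $\theta$ attached to $F=H'$ is injective.*

*Call such an $H$* integrable. *The two functors are mutually inverse equivalences between QFAs and integrable QrUEAs.*

***(c)*** *If $F$ is a QFA with $F_0=F[G]$, then $(F^\vee)_0=U(\mathfrak g^\times)$ as co-Poisson Hopf algebras. If $U$ is an integrable QrUEA with $U_0=U(\mathfrak g)$, then $(U')_0=F[G^\star]$.*

***(d)*** *Let a QFA $F$ and a QrUEA $U$ be dual to each other, with $F_0=F[G]$ and $U_0=U(\mathfrak g)$. Then $U'=(F^\vee)^\bullet$. Suppose further that $U$ is integrable and $R_\infty=0$ (for example, $R$ is Noetherian). Then $F^\vee$ and $U'$ are dual to each other if and only if the induced pairing $\mathfrak g^\times\times\mathfrak g\to k$ has zero left kernel.*

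***(e)*** *Every Hopf $K$-algebra has an $R$-form which is a QFA and one which is a QrUEA. If $\operatorname{Char}k=0$, the two functors put its QFA forms in bijection with its integrable QrUEA forms.*

**Remarks 2.3.** (a) Condition (i) can be checked on generators. Suppose $\Delta(u)=u\otimes g+h\otimes u$, with $g,h$ group-like and congruent to $1$ modulo $\hbar H$. Then
$$\delta_n(u)=\sum_i(h-1)^{\otimes i}\otimes u\otimes(g-1)^{\otimes(n-1-i)},$$
so $u\in L(H)$. Hence the Drinfeld–Jimbo forms of [Ga2, §7.2] are integrable. So are all non-negatively graded QrUEAs, by Proposition 4.7.

(b) Neither of the last two conditions in (iii) can be dropped, by §5 and §6.2.

(c) For finite-dimensional $G$, the condition in (d) says that the pairing identifies $\mathfrak g$ with $\operatorname{Lie}(G)$. This is not automatic, by §6.1.

## §3 General properties of Drinfeld's functors

For $\Lambda\subseteq[n]=\{1,\dots,n\}$, let $\delta_\Lambda(x)\in H^{\otimes n}$ be $\delta_{|\Lambda|}(x)$ placed in the positions $\Lambda$, with $1$ elsewhere.

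**Lemma 3.1** ([KT, Lemma 3.2]). $\ \delta_n(xy)=\sum_{\Lambda\cup Y=[n]}\delta_\Lambda(x)\,\delta_Y(y)$.

*Proof.* Writing $\mathrm{id}=\epsilon+(\mathrm{id}-\epsilon)$ in each factor gives $\Delta^n=\sum_\Lambda\delta_\Lambda$. Expand $\Delta^n(x)\Delta^n(y)$ and apply $(\mathrm{id}-\epsilon)^{\otimes n}$. This fixes the terms with $\Lambda\cup Y=[n]$ and kills the others. ∎

**Proposition 3.2.** *$H\mapsto H^\vee$ is a functor to QrUEAs and preserves flatness. The elements of $\hbar^{-1}J$ are primitive modulo $\hbar H^\vee$.*

*Proof.* For $x\in J$ and $u=\hbar^{-1}x$ we have $\epsilon(u)=0$, $S(u)\in\hbar^{-1}J$, and
$$\Delta(u)=u\otimes1+1\otimes u+\hbar\cdot\hbar^{-2}\delta_2(x),\qquad\hbar^{-2}\delta_2(x)\in\hbar^{-1}J\otimes\hbar^{-1}J.$$
So $H^\vee$ is a Hopf algebra, and $(H^\vee)_0$ is generated by primitive elements. It is therefore cocommutative. It is connected because word length in these generators is a coalgebra filtration starting with $k$. Morphisms preserve $J$, which gives functoriality. Flatness follows from Lemma 1.4(c), since $H^\vee[\hbar^{-1}]=H[\hbar^{-1}]$. ∎

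For $x\in H'$ define the *symbol*
$$\sigma(x)=(\sigma_n(x))_{n\geq0}\in\prod_{n\ge0}H_0^{\otimes n},\qquad\sigma_n(x)=\hbar^{-n}\delta_n(x)\bmod\hbar .$$
It is well defined by Lemma 1.4(a). Give $\prod_n H_0^{\otimes n}$ the shuffle product $(st)_n=\sum_{\Lambda\subseteq[n]}s_\Lambda t_{[n]\setminus\Lambda}$. Here each term is $s_{|\Lambda|}$ placed in the positions $\Lambda$ and $t_{n-|\Lambda|}$ in the others.

**Lemma 3.3.** *$H'$ is a subalgebra stable under $S$, and $\sigma$ is an algebra map with kernel $\hbar H'$.*

*Proof.* For $x,y\in H'$, the term of Lemma 3.1 indexed by $(\Lambda,Y)$ is divisible by $\hbar^{|\Lambda|+|Y|}$. The exponent is at least $n$, with equality exactly when $\Lambda$ and $Y$ are disjoint. So $xy\in H'$ and $\sigma(xy)=\sigma(x)\sigma(y)$.

Next, $\delta_n(Sx)$ is $S^{\otimes n}\delta_n(x)$ with its factors reversed, so $S(H')\subseteq H'$.

Finally, if $\sigma(x)=0$, then $x=\epsilon(x)+\delta_1(x)\in\hbar H$ and $\hbar^{-1}x\in H'$. The converse is clear. ∎

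**Proposition 3.4.** *$H'$ is a Hopf subalgebra of $H$ if and only if $H'[\hbar^{-1}]$ is a Hopf subalgebra of $H[\hbar^{-1}]$. In that case $H'$ is a QFA.*

*Proof.* Necessity follows by localization. Assume the condition. By Lemma 1.4(a), the tensor powers of $H'$ embed in those of $H$.

Let $x\in H'$. Then $t=\hbar^m\Delta(x)$ lies in $H'\otimes H'$ for some $m\ge 0$. Suppose $m>0$. By (2.1), $(\delta_r\otimes\delta_s)(t)$ is divisible by $\hbar^{r+s+1}$, so
$$(\sigma_r\otimes\sigma_s)(\bar t\,)=0\qquad\text{for all }r,s.$$
By Lemma 3.3, the maps $\sigma_r$ are jointly injective on the $k$-vector space $(H')_0$. Hence the $\sigma_r\otimes\sigma_s$ are jointly injective on its tensor square. So $\bar t=0$, and $m$ can be lowered. Thus $\Delta(x)\in H'\otimes H'$.

To see that $(H')_0$ is an FA, it suffices by Lemma 3.3 to check the required identities in the shuffle algebra.

- The shuffle product is commutative.
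- Let $e$ be idempotent. Replacing $e$ by $1-e$ if necessary, assume $e_0=0$. Then $e=e^n$ has no component of degree less than $n$, for every $n$. So $e=0$.
- Let $\operatorname{Char}k=p>0$ and $t_0=0$. Then $(t^p)_n$ is a sum over the ordered partitions of $[n]$ into $p$ non-empty blocks. Cyclic rotation of the blocks acts freely and does not change the terms. So $t^p=0$.

Lastly, $I_{H'}\subseteq\hbar H$ and $\hbar H_\infty=H_\infty\subseteq H'$. Therefore $\bigcap_nI_{H'}^n\subseteq H_\infty\subseteq(H')_\infty\subseteq\bigcap_nI_{H'}^n$. ∎

**Proposition 3.5.** *In cases (α) and (β), $H'$ is a Hopf subalgebra, and it is flat if $H$ is.*

*Proof.* Case (α) follows from Proposition 3.4 and Lemma 1.4(c).

In case (β), all torsion-free modules are flat. Let $x\in H'$ and let $\varphi:H\to R$ be linear. By (2.1),
$$(\delta_n\otimes\varphi)\Delta(x)=\varphi(1)\,\delta_n(x)+(\mathrm{id}^{\otimes n}\otimes\varphi)\,\delta_{n+1}(x).$$
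So $(\mathrm{id}\otimes\varphi)\Delta(x)\in H'$, and likewise $(\varphi\otimes\mathrm{id})\Delta(x)\in H'$. As the forms $\varphi$ separate the points of $H_K$, the space $E=KH'$ is a subcoalgebra of $H_K$.

Every non-zero element of $R$ has the form $\hbar^ac$ with $c\notin\hbar R$, and such a $c$ is invertible modulo each $\hbar^n$. So $x\in H$ and $\hbar^acx\in H'$ imply $\hbar^ax\in H'$. This shows that $C=H'[\hbar^{-1}]$ equals $E\cap H[\hbar^{-1}]$. Hence $H[\hbar^{-1}]/C$ is flat, and so
$$C\otimes C=(E\otimes E)\cap H[\hbar^{-1}]^{\otimes2}\supseteq\Delta(C).$$
Now apply Proposition 3.4. ∎

**Proposition 3.6.** *$H'$ is functorial in $H$, and the inclusions and identities in Theorem 2.2(a) hold. Every algebra of the form $H^\vee$ satisfies (α).*

*Proof.* Morphisms commute with the $\delta_n$, which gives functoriality. The inclusion $(H')^\vee\subseteq H$ was seen in §2.1. Since $\delta_n(H)\subseteq\hbar^n(\hbar^{-1}J)^{\otimes n}$, we have $H\subseteq(H^\vee)'$. In particular $H^\vee$ satisfies (α).

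Applying $(\ )^\vee$ to $H\subseteq(H^\vee)'$ gives $H^\vee\subseteq((H^\vee)')^\vee$. The reverse inclusion is the first inclusion, applied to $H^\vee$. The other identity is obtained symmetrically. ∎

## §4 Drinfeld's functors on quantum groups

*In the numbered statements of this section, $\operatorname{Char}k=0$.*

**Lemma 4.1.** *Let $A$ be a commutative Hopf $k$-algebra with augmentation ideal $\mathfrak m$.*

*(a) The kernel of the multiplication map $\mathfrak m^{\otimes n}\to A$ is spanned by tensors of the two kinds*
$$\cdots\otimes(a\otimes b-b\otimes a)\otimes\cdots,\qquad\cdots\otimes(ac\otimes b-a\otimes cb)\otimes\cdots,$$
*with $a,b\in\mathfrak m$ and $c\in A$.*

*(b) If $A$ has no non-trivial idempotents and $0\ne f\in A$, then some $\delta_n(f)$ has non-zero image in $(\mathfrak m/\mathfrak m^2)^{\otimes n}$.*

*Proof.* By (C1), we may assume in both parts that $A$ is finitely generated and smooth.

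(a) The claim is that $\operatorname{Sym}_A^n(\mathfrak m)\to A$ is injective, which is a local question. Away from $\mathfrak m$ it is trivial. At $\mathfrak m$ the local ring is regular, and (C2) applies.

(b) Here $A$ is a Noetherian domain, so $f\in\mathfrak m^n\setminus\mathfrak m^{n+1}$ for some $n\geq0$ by Krull's intersection theorem. Let $a_1,\dots,a_r\in\mathfrak m$. By Lemma 3.1, the image of $\delta_n(a_1\cdots a_r)$ in $(\mathfrak m/\mathfrak m^2)^{\otimes n}$ is zero if $r>n$. If $r=n$, it is $\sum_{\pi\in S_n} a_{\pi(1)}\otimes\dots\otimes a_{\pi(n)}$. So multiplication $(\mathfrak m/\mathfrak m^2)^{\otimes n}\to\mathfrak m^n/\mathfrak m^{n+1}$ sends the image of $\delta_n(f)$ to $n!\,f\ne0$. ∎

**Lemma 4.2.** *If $F$ is a QFA, then $J^n\cap\hbar F\subseteq\hbar J^{n-1}$ for all $n\ge1$.*

*Proof.* Let $\mu:J^{\otimes n}\to F$ be multiplication, and suppose $\mu(t)\in\hbar F$. We have $J/\hbar J=\mathfrak m$. By Lemma 4.1(a), $t$ is congruent modulo $\hbar J^{\otimes n}$ to a sum of tensors of the two kinds, now with entries in $F$.

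The map $\mu$ kills those of the second kind. It sends those of the first kind into $\hbar J^{n-1}$, because $[J,J]\subseteq J\cap\hbar F=\hbar J$. It sends $\hbar J^{\otimes n}$ into $\hbar J^n$. ∎

**Theorem 4.3.** *Let $F$ be a QFA with $F_0=F[G]$. Then $\theta$ extends to an isomorphism of co-Poisson Hopf algebras $U(\mathfrak g^\times)\to(F^\vee)_0$.*

*Proof.* First, $\theta$ is injective. Suppose $f\in J$ and $\hbar^{-1}f\in\hbar F^\vee$. Write
$$f=\sum_{n=0}^N\hbar^{2-n}x_n,\qquad x_n\in J^n,$$
with $N\ge2$ minimal. If $N>2$, multiplying by $\hbar^{N-2}$ shows that $x_N\in\hbar F$. By Lemma 4.2, $x_N\in\hbar J^{N-1}$, so the last term can be absorbed in the preceding one. Hence $N=2$, and $\bar f\in\mathfrak m^2$.

For $f,g\in J$ we have
$$[\hbar^{-1}f,\hbar^{-1}g]=\hbar^{-1}\big(\hbar^{-1}[f,g]\big),\qquad\hbar^{-1}(\Delta-\Delta^{\rm op})(\hbar^{-1}f)=\hbar^{-2}(\delta_2-\delta_2^{\rm op})(f).$$
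So $\theta$ respects brackets and cobrackets. By Proposition 3.2, its image consists of primitive elements and generates $(F^\vee)_0$. Thus $\theta$ extends to a surjective map of co-Poisson Hopf algebras, which is injective by (C3). ∎

**Proposition 4.4.** *If $F$ is a QFA, then $(F^\vee)'=F$.*

*Proof.* We have $F\subseteq(F^\vee)'\subseteq F[\hbar^{-1}]$. By the definitions, the symbol of $f\in F$ computed in $F^\vee$ is
$$\sigma_n(f)=\theta^{\otimes n}\big(\delta_n(\bar f)\big),\tag{4.1}$$
where $\delta_n(\bar f)$ is read in $(\mathfrak m/\mathfrak m^2)^{\otimes n}$. Since $\theta$ is injective, Lemma 4.1(b) shows that $\sigma(f)=0$ forces $\bar f=0$. So $F\cap\hbar(F^\vee)'=\hbar F$, and Lemma 1.4(b) applies. ∎

**Proposition 4.5.** *Conditions (i), (ii), (iii) of Theorem 2.2(b) are equivalent.*

*Proof.* (i)⇒(ii). We have $H=(H')^\vee\subseteq H'[\hbar^{-1}]$. So (α) holds and $H'$ is a QFA.

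(ii)⇒(i), (iii). Here $H'=F$ by Proposition 4.4, and Theorem 4.3 gives the rest.

(iii)⇒(i). By (α), $F=H'$ is a QFA and $F^\vee\subseteq H\subseteq F^\vee[\hbar^{-1}]$. The coalgebra map $U(\mathfrak g^\times)=(F^\vee)_0\to H_0$ restricts to $\theta$ on $\mathfrak g^\times$, so it is injective by (C3). Lemma 1.4(b) gives $F^\vee=H$. ∎

**Theorem 4.6.** *Part (d) of Theorem 2.2 holds.*

*Proof.* For $f_i\in J_F$ and $u\in U$ we have
$$\langle f_1\cdots f_n,u\rangle=\langle f_1\otimes\dots\otimes f_n,\delta_n(u)\rangle,$$
and $\langle1,J_U\rangle=0$. So $u\in(F^\vee)^\bullet$ if and only if $u\in F^\bullet=U$ and $\langle F^{\otimes n},\delta_n(u)\rangle\subseteq\hbar^nR$ for all $n$.

Since $U=F^\bullet$, the pairing $F_0\times U_0\to k$ has zero right kernel, and so do its tensor powers. Dividing by $\hbar$ one step at a time, we see that the last condition means $\delta_n(u)\in\hbar^nU^{\otimes n}$. Thus $U'=(F^\vee)^\bullet$.

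Now let $U$ be integrable and $R_\infty=0$. Put $V=F^\vee$ and $W=U'$. Their pairing is non-degenerate, since $V_K=F_K$ and $W_K=U_K$. It remains to decide when $V=W^\bullet$.

We claim that $W^\bullet\subseteq V[\hbar^{-1}]$. Let $\varphi\in W^\bullet$, and choose $a\geq0$ and $c\in R\setminus\hbar R$ with $\hbar^ac\,\varphi\in F$. Since $U\subseteq W[\hbar^{-1}]$, the values of $\hbar^a\varphi$ on $U$ lie in $R[\hbar^{-1}]\cap c^{-1}R=R$. So $\hbar^a\varphi\in U^\bullet=F$, as claimed.

By Lemma 1.4(b), $V=W^\bullet$ therefore holds if and only if $V_0\times W_0\to k$ has zero left kernel. This kernel is that of a coalgebra map from $V_0=U(\mathfrak g^\times)$ to the finite dual of $W_0$. By (C3), it is zero if and only if it meets $\mathfrak g^\times$ trivially.

Finally, $W=R\cdot1\oplus\hbar L(U)$, and $L(U)$ reduces onto $\mathfrak g$ by Theorem 4.3 applied to $W$. Since $\langle\hbar^{-1}f,\hbar u\rangle=\langle f,u\rangle$, the intersection in question is the left kernel of $\mathfrak g^\times\times\mathfrak g\to k$. ∎

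***Proof of Theorem 2.2.*** Part (a) is §3.

In (b), if $H=(H^\vee)'$, then $H$ is a QFA by Propositions 3.4–3.6. The rest is Propositions 4.4 and 4.5.

Part (c) is Theorem 4.3, applied to $F$ and then to $U'$. Part (d) is Theorem 4.6.

For (e), let $\mathbb H$ be a Hopf $K$-algebra with augmentation ideal $\mathbb J$. Then $H=R\cdot1\oplus\mathbb J$ is an $R$-form, because $\mathbb J\otimes_R\mathbb J=\mathbb J\otimes_K\mathbb J$. It has $H_0=k$ and $I=\hbar H$, so it is both a QFA and a QrUEA. Thus the original clause (e) holds, for a degenerate reason. The bijection follows from (b), since $(F^\vee)_K=F_K$. ∎

The next result is not needed for the theorem. It shows that an arbitrary QrUEA is integrable to every finite order in $\hbar$.

**Proposition 4.7.** *Let $U$ be a QrUEA with $U_0=U(\mathfrak g)$. Every element of $\mathfrak g$ has lifts $x_1,x_2,\ldots\in J$ such that*
$$x_{N+1}-x_N\in\hbar^NJ,\qquad\delta_n(x_N)\in\hbar^{\min(n-1,N)}U^{\otimes n}\quad(n\ge1).$$
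*If $R=k[\hbar]$ and $U$ is an $\mathbb N$-graded Hopf algebra with $\deg\hbar=1$, then $U$ is integrable.*

*Proof.* Any lift in $J$ serves as $x_1$. Let $d_i$ denote $\delta_2$ applied to the $i$-th tensor factor, so that $d_i\delta_n=\delta_{n+1}$. Given $x_N$, put $n=N+2$ and
$$t=\hbar^{-N}\delta_n(x_N)\bmod\hbar .$$
Since $\hbar^N$ divides $\delta_{n-1}(x_N)$, the tensor $t$ lies in the image of $d_i$ for each $i<n$. As $U_0$ is cocommutative, $t$ is symmetric. Also $d_1t=\dots=d_nt$.

By (C3), we may view $t$ in $S(E)^{\otimes n}$ for a finite-dimensional subspace $E\subseteq\mathfrak g$. Let $A=S(E^*)$ be the graded dual. Then $t$ is a linear form on $\mathfrak m^{\otimes n}$, zero in large degrees, and $\delta_n$ is the transpose of multiplication. The properties just found say that $t$ kills both kinds of tensors in Lemma 4.1(a). So $t$ factors through $\mathfrak m^n$, which means that $t=\delta_n(\bar y)$ for some $y\in J$.

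Put $x_{N+1}=x_N-\hbar^Ny$. Then $\hbar^{N+1}$ divides $\delta_n(x_{N+1})$, hence also all higher $\delta_j(x_{N+1})$. The conditions for $j<n$ are unaffected.

In the graded case, take an element of $\mathfrak g$ of degree $d$, and replace each $x_N$ by its component of degree $d$. The sequence is then constant for $N>d$, and its final value lies in $L(U)$. These lifts generate $U$ modulo $\hbar$, hence generate $U$ by induction on the degree. ∎

In the $\hbar$-adic completion $\widehat U$ the sequence $x_N$ always converges, and its limit $x$ has $\delta_n(x)$ divisible by $\hbar^{n-1}$. Such limits generate a dense subalgebra. This is the identity $(\widehat U')^\vee=\widehat U$ of Drinfeld's formal principle.

## §5 First example: a non-split torus

Let $R=k[[\hbar]]$ with $\operatorname{Char}k=0$.

**Lemma 5.1.** *Let $\mathcal O\supseteq\mathbb Q$ be a discrete valuation ring with uniformizer $s$. Let $f_m$ $(m\in\mathbb Z\setminus\{0\})$ be elements of its fraction field, almost all zero. If $\sum_mf_mm^n\in s^n\mathcal O$ for all $n\ge1$, then all $f_m$ are zero.*

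*Proof.* Suppose $N$ terms are non-zero. The conditions for $n=r+1,\dots,r+N$ form a linear system with an invertible rational matrix, by Vandermonde. So $f_m\in s^r\mathcal O$ for every $r$. ∎

**5.2 The QrUEA $U$.** Let $s=\sqrt\hbar$. In $k((s))[z^{\pm1}]$, with $z$ group-like, put
$$b=\frac{z-z^{-1}}{2s},\qquad c=\frac{z+z^{-1}-2}{2\hbar},\qquad U=R[b,c].$$
Then $z^{\pm1}=1+\hbar c\pm sb$, and this gives
$$b^2=2c+\hbar c^2,\qquad\epsilon(b)=\epsilon(c)=0,\qquad S(b)=-b,\qquad S(c)=c,$$
$$\Delta(b)=b\otimes1+1\otimes b+\hbar(b\otimes c+c\otimes b),$$
$$\Delta(c)=c\otimes1+1\otimes c+b\otimes b+\hbar\,c\otimes c .$$
The elements $c^i$ and $bc^i$ are linearly independent over $k((s))$, so they form an $R$-basis of $U$. Thus $U$ is a Hopf algebra, free over $R$. Moreover $U_0=k[b,c]/(b^2-2c)=k[b]$, with $b$ primitive. So $U$ is a QrUEA for the one-dimensional Lie algebra.

**Theorem 5.3.** $\ U'=R\cdot1$.

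*Proof.* Define a $k((s))$-linear form by $\xi(z^m)=ms$. It satisfies $\xi(fg)=\xi(f)\epsilon(g)+\epsilon(f)\xi(g)$, $\xi(b)=1$ and $\xi(c)=0$. So $\xi(U)\subseteq R$. If $f=\sum_mf_mz^m\in U'$, then for all $n\geq1$
$$\sum_mf_m(ms)^n=\xi^{\otimes n}\delta_n(f)\in\hbar^nR\subseteq s^{2n}k[[s]].$$
By Lemma 5.1, $f$ is constant. ∎

**5.4 Consequences.** We get $(U')^\vee=R\ne U$, which contradicts the original (b). Also $(U')_0=k$ has cotangent space $0$, which contradicts the original (c).

For (d), take the QFA $F=R[t]$ with $t$ primitive, and the Hopf pairing $\langle t^n,f\rangle=\xi^{\otimes n}\Delta^n(f)$. Modulo $\hbar$ it is $\langle t^n,b^j\rangle=n!\,\delta_{nj}$, which is non-degenerate. Both modules are free over the discrete valuation ring $R$, so $F$ and $U$ are dual to each other. But the pairing between $F^\vee=R[\hbar^{-1}t]$ and $U'=R$ is degenerate.

The completion $\widehat U$ contains the primitive element $s^{-1}\log z=b-\hbar b^3/6+\cdots$. So $U'$ is not dense in $\widehat U'$. This density is the step that fails in the proof of [Ga2, Proposition 4.5].

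## §6 Second example: a dense line in $\mathbb G_m\times\mathbb G_a$

Keep $R=k[[\hbar]]$ with $\operatorname{Char}k=0$. Let $F=R[z^{\pm1},y]$, with $z$ group-like and $y$ primitive. This is a QFA, and $\mathfrak g^\times$ has basis $z-1$, $y$. The map
$$\rho:F_0\to k[[\tau]],\qquad z\mapsto e^\tau,\quad y\mapsto\tau,$$
is injective, since $e^\tau$ is transcendental over $k(\tau)$.

**6.1 Integrability does not rescue (d).** Let $U=R[x]$ with $x$ primitive. It is integrable. The Hopf pairing
$$\langle f,x^n\rangle=(d/d\tau)^nf(e^\tau,\tau)\big|_{\tau=0}$$
is non-degenerate modulo $\hbar$, so $F$ and $U$ are dual to each other. But $\dim\mathfrak g^\times=2$ and $\dim\mathfrak g=1$. By Theorem 4.6, $F^\vee$ and $U'$ are not dual to each other.

**6.2 Condition (α) does not rescue (b).** Put
$$p=\hbar^{-1}y,\qquad v=\hbar^{-2}(z-1-y),\qquad H=R[p,v,z^{-1}]\supseteq F^\vee .$$
Then $p$ is primitive, and
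$$\Delta(v)=v\otimes1+1\otimes v+(p+\hbar v)\otimes(p+\hbar v),\qquad S(v)=-v+z^{-1}(p+\hbar v)^2 .$$
So $H\in\mathcal{HA}$. The algebra $H_0=k[p,v]$ is generated by the primitive elements $p$ and $v-p^2/2$, so $H$ is a QrUEA.

We have $F\subseteq H'\subseteq F[\hbar^{-1}]$, so (α) holds. The map $\theta:\mathfrak g^\times\to H_0$ sends both $z-1$ and $y$ to $p$. Formula (4.1), computed in $H$, therefore reads
$$\sigma_n(f)=\rho(\bar f)^{(n)}(0)\,p^{\otimes n}.$$
Since $\rho$ is injective, Lemma 1.4(b) gives $H'=F$. But $\theta$ is not injective, so $(H')^\vee\ne H$.

## §7 Third example: $H'$ need not be a coalgebra

Let $R=k[[\hbar]]$, with $k$ any field, and let $\Gamma=\{1,z,w,zw\}$ be the Klein four-group. The subspace $N=(w-1)K[\Gamma]$ is a Hopf ideal of $K[\Gamma]$. Hence
$$H=R[\Gamma]+N=R\cdot1\oplus Rz\oplus N$$
is a flat $R$-form of $K[\Gamma]$.

Since $N=\hbar N$, we have $N\subseteq H'$. On the other hand, $\delta_n(z)=(z-1)^{\otimes n}$ is non-zero modulo $\hbar$ for every $n\geq1$. Therefore $H'=R\cdot1\oplus N$.

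The $K$-span of $H'$ has basis $1,\ w,\ zw-z$, and does not contain $z$. So
$$\Delta(zw-z)=zw\otimes zw-z\otimes z$$
is not in the image of $H'\otimes H'$.

The step that fails in [Ga2, Proposition 3.5] is the reduction to $H_\infty=0$: the preimage of a subcoalgebra need not be a subcoalgebra.

## §8 Fourth example: $H'$ need not be flat

Let $B=\mathbb Q[\lambda,a_1,a_2,\hbar]$ and $\mathfrak n=(\lambda,a_1,a_2,\hbar-1)$. Let $R$ be the localization of $B$ at the complement of $(\hbar)\cup\mathfrak n$. Then $R/\hbar R=\mathbb Q(\lambda,a_1,a_2)$ is a field, $R[\hbar^{-1}]=B_{\mathfrak n}$, and $\mathcal O=B_{(\hbar)}$ is a discrete valuation ring.

In $K[z^{\pm1},p_1,p_2]$, with $z$ group-like and $p_1,p_2$ primitive, put
$$t=\frac{z-1}\lambda,\qquad y_i=\frac{p_i+a_it}\lambda,\qquad H=R[t,y_1,y_2,z^{-1}].$$
Then
$$\Delta(t)=t\otimes1+1\otimes t+\lambda\,t\otimes t,\qquad\Delta(y_i)=y_i\otimes1+1\otimes y_i+a_i\,t\otimes t,$$
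$$S(t)=-tz^{-1},\qquad S(y_i)=-y_i+a_it^2z^{-1}.$$
So $H$ is a Hopf algebra. It is flat, being a localization of a polynomial ring. We claim that
$$H'[\hbar^{-1}]=B_{\mathfrak n}[t,y_1,y_2]\cap K[p_1,p_2].\tag{8.1}$$

An element of the right side is killed by $\delta_n$ for large $n$, so a power of $\hbar$ multiplies it into $H'$.

Conversely, let $f=\sum f_{m,e}\,z^mp_1^{e_1}p_2^{e_2}\in H'\subseteq\mathcal O[z^{\pm1},p_1,p_2]$. Let $\xi,\xi_1,\xi_2$ be the forms $z\partial_z,\partial_{p_1},\partial_{p_2}$ evaluated at the identity. Applying $\xi^{\otimes n}\otimes\xi_1^{\otimes e_1}\otimes\xi_2^{\otimes e_2}$ to $\delta_{n+e_1+e_2}(f)$ gives
$$e_1!\,e_2!\sum_mf_{m,e}\,m^n\in\hbar^n\mathcal O\qquad(n\ge1).$$
By Lemma 5.1, $f\in K[p_1,p_2]\subseteq K[t,y_1,y_2]$. Since $H\subseteq R[[t,y_1,y_2]]$, the coefficients of this polynomial lie in $R$. This proves (8.1).

The right side of (8.1) is graded by degree in $t,y_1,y_2$. Its component of degree one is
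$$\{r_0t+r_1y_1+r_2y_2:\ r_i\in B_{\mathfrak n},\ \ \lambda r_0+a_1r_1+a_2r_2=0\}.$$
This is the module of relations of a regular sequence of length three. By the Koszul resolution it has projective dimension one, so it is not flat. It is a direct summand of $H'[\hbar^{-1}]$, and therefore $H'$ is not flat.
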